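\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wick}[1]{{:}\,{#1}\,{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The microscopic Dirac spectrum of the Schwinger model:\\
Leutwyler-Smilga sum rules without random matrix universality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the large-volume limit of the microscopic Dirac spectrum of the massless one-flavor Schwinger model on the sphere, in every topological sector. It is given by a Cauchy transform between two Gaussian multiplicative chaos measures. The limit obeys all Leutwyler-Smilga sum rules. Contrary to the accepted picture, however, it is not described by chiral random matrix theory. We prove that the spectral density at the origin is $\kappa\Sigma/\pi$, where $\Sigma$ is the condensate and $0<\kappa<1$. Thus the Banks-Casher formula fails for the massless theory, and so does the supersymmetric Leutwyler-Smilga formula for partially quenched partition functions. We also show that the spectrum lacks the rigidity and the topological repulsion of the random matrix ensemble.
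\end{abstract}

\maketitle

\section{Introduction}

Integrals over groups and supergroups are the main tool for predicting the low-lying Dirac spectrum of a gauge theory. Consider a theory with condensate $\Sigma$ in a volume $V$, with quark masses of order $1/\Sigma V$. Leutwyler and Smilga~\cite{LS} argued that its partition function reduces to an integral over a unitary group, and derived sum rules for the inverse Dirac eigenvalues. Shuryak and Verbaarschot~\cite{SV} then conjectured that the whole spectrum on the scale $1/\Sigma V$ is that of a chiral random matrix ensemble, see Ref.~\cite{VW} for a review.

The sum rules alone do not determine the spectrum. For this one adds fermionic and bosonic valence quarks, and the group integral of the resulting partially quenched theory is expected to become a superintegral~\cite{OTV}. The latter is a determinant of Bessel functions~\cite{SpV,FA}. Lehner, Wettig, Guhr, and Wei~\cite{LWGW} calculated its compact version by a character expansion, assuming an identity that was later proved by He~\cite{He}. The integrals are therefore known. The remaining question is whether a given gauge theory is governed by them.

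The natural test is the one-flavor Schwinger model~\cite{Sch}. It has a mass gap, a nonzero condensate, and an explicit gauge field measure, and its Dirac operator has the symmetries of the chiral Gaussian unitary ensemble (chGUE). Three arguments have supported the view that its spectrum follows this ensemble. (1) The sum rules hold. The simplest one was derived from the microscopic theory by Smilga~\cite{Smi}. Shifrin and Verbaarschot~\cite{ShV} extended this to all topological sectors and obtained the higher sum rules from clustering. (2) The Banks-Casher formula~\cite{BC} is taken to fix the density at the origin to be $\Sigma/\pi$~\cite{FHLW,ShV}. (3) Lattice simulations in moderate volumes agreed with the chGUE~\cite{FHLW,DHNS}, and Ref.~\cite{DHNS} states that the one-flavor spectrum belongs to this class. On the other hand, the model is a close relative of Dirac fermions in a random vector potential, as discussed in Ref.~\cite{ShV}, and these have multifractal zero modes~\cite{LFSG,CMW}.

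Here we settle the question on the sphere, and the answer is negative. We construct the limit of the microscopic spectrum and show that it satisfies the ordinary Leutwyler-Smilga formula exactly but violates its superversion. A mass gap, a condensate, and the complete set of sum rules therefore do not imply random matrix statistics. Our main result is a Weyl law whose constant is strictly smaller than the Banks-Casher value. We are not aware of an earlier rigorous determination of this spectrum.

Several of our tools come from other problems. We use the theory of Gaussian multiplicative chaos~\cite{Kah,Sha,BP} and piecewise polynomial approximation of kernels in the manner of Birman and Solomyak~\cite{BS}. The strict inequality is proved by a change of measure of the kind that separates quenched and annealed free energies of polymers~\cite{Lac}. A Weyl law with an anomalous constant was found for a different operator built from chaos, the Liouville Laplacian, by Berestycki and Wong~\cite{BW}.

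Section~\ref{sec:statement} defines the model and lists the results. In Sec.~\ref{sec:chaos} we construct the limit and derive the sum rules. The spectral density is calculated in Sec.~\ref{sec:density}, and fluctuations are treated in Sec.~\ref{sec:fluct}. Section~\ref{sec:summary} contains our conclusions. The appendices supply operator estimates, a scaling property of the chaos, and two inequalities for determinants.

\section{Statement of the results}
\label{sec:statement}

We work on a sphere of radius $R$ and area $V=4\pi R^2$. With $g$ the coupling and $\gamma$ Euler's constant, the photon mass, the condensate, and the dimensionless size are
\begin{equation}
m=\frac{g}{\sqrt\pi}\:,\qquad \Sigma=\frac{e^\gamma m}{2\pi}\:,\qquad M=mR\ge1\:.
\end{equation}
In the stereographic coordinate $z$, the normalized area measure and chordal distance are
\begin{equation}
\sigma(dz)=\frac{d^2z}{\pi(1+|z|^2)^2}\:,\qquad
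d(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}}\:.
\end{equation}
We fix a topological charge $\nu\ge0$, since negative charges follow by conjugation. Up to a gauge transformation, a gauge field is the uniform monopole field plus a transverse field encoded in a real function $X$ of mean zero. The chiral block of the Dirac operator is
\begin{equation}
\label{eq:W}
W=e^{X/2}\,W_0\,e^{-X/2}\:,\qquad
W_0=R^{-1}(1+|z|^2)\,\alpha\,\partial_{\bar z}\,\alpha^{-1}\:,\qquad
\alpha(z)=(1+|z|^2)^{(1-\nu)/2}\:.
\end{equation}
It is onto, and its kernel is spanned by the zero modes $e^{X/2}z^j\alpha(z)$, $0\le j<\nu$. Let $\D$ be their Gram determinant, with $\D=1$ for $\nu=0$. The Maxwell weight times the determinant of one massless quark, with the zero modes removed, is proportional to~\cite{Jay,SW,ShV}
\begin{equation}
\label{eq:weight}
\D\,\exp\Big(-\frac1{8\pi}\int\big[(\nabla X)^2+m^{-2}(\Delta X)^2\big]\Big)\:.
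\end{equation}
We take this standard formula as the definition of the model. Thus $\PP$ denotes the law of the continuous centered Gaussian field $X=X_M$ with covariance
\begin{equation}
\label{eq:cov}
\Gamma_M(z,w)=\sum_{\ell\ge1}(2\ell+1)P_\ell(1-2d^2)
\Big[\frac1{\ell(\ell+1)}-\frac1{\ell(\ell+1)+M^2}\Big]\:,
\end{equation}
where $P_\ell$ is the Legendre polynomial, and the gauge field measure in the sector $\nu$ is $\PP_\nu=\D\,\PP/\E\D$. We write $\E$ and $\E_\nu$ for the two averages. Note that $\PP_0=\PP$ is the measure of the full massless theory, to which the other sectors do not contribute.

The nonzero Dirac eigenvalues are $\pm i\lambda_k$, where $\lambda_1\le\lambda_2\le\dots$ are the nonzero singular values of $W$. We set
\begin{equation}
\zeta_k=\Sigma V\lambda_k\:,\qquad \N(t)=\#\{k:\zeta_k<t\}\:.
\end{equation}
For a limiting spectrum, the determinant of a quark with rescaled mass $x$, divided by its massless value and with the zero modes removed, is
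\begin{equation}
F(x)=\prod_k\big(1+x^2/\zeta_k^2\big)=\sum_{k\ge0}e_k\,x^{2k}\:.
\end{equation}

Random matrix theory predicts that the $\zeta_k$ converge to the Bessel process of index $\nu+1$, the hard edge limit of the chGUE with one massless flavor~\cite{VW}. For this process~\cite{LS,SpV,FA},
\begin{align}
\label{eq:LS}
\langle F(x)\rangle&=\nu!\,(2/x)^\nu I_\nu(x)\:,\\
\label{eq:superLS}
\langle 1/F(y)\rangle&=\frac{y^{\nu+2}K_{\nu+2}(y)}{2^{\nu+1}(\nu+1)!}=e^{-y+o(y)}\:.
\end{align}
Equation~\eqref{eq:LS} generates the one-flavor sum rules. Equation~\eqref{eq:superLS} is the supersymmetric Leutwyler-Smilga formula for two massless fermions (sea and valence) and one boson of mass $y$. The Bessel process also has $\N(t)/t\to1/\pi$ and $\var\N(t)=O(\log t)$, and the probability of $\zeta_1<t$ is $O(t^{2\nu+4})$.

\begin{theorem}
\label{th:limit}
For all $\nu$ and $n$, the law of $(\zeta_1,\dots,\zeta_n)$ under $\PP_\nu$ converges as $M\to\infty$. The limit is given by the inverse singular values of the operator $\Pi\K$ defined in Sec.~\ref{sec:chaos} for $M=\infty$. It satisfies Eq.~\eqref{eq:LS}.
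\end{theorem}

From now on the value $M=\infty$ refers to this limit.

\begin{theorem}
\label{th:weyl}
There is a constant $\kappa$ with $0<\kappa<1$ such that, for every $\nu$,
\begin{equation}
\N(t)/t\to\kappa/\pi\qquad\text{as}\quad t\to\infty\:,\quad t/M^2\to0\:.
\end{equation}
The convergence holds in $\PP_\nu$-probability, and for $\nu=0$ also in $L^1$. The value $M=\infty$ is allowed.
\end{theorem}

For $t=\Sigma V\lambda$ we have $t/M^2=2e^\gamma\lambda/m$. The theorem therefore covers the whole range $1/\Sigma V\ll\lambda\ll m$. In particular, it applies when the thermodynamic limit is taken first,
\begin{equation}
\label{eq:BC}
\lim_{\lambda\to0}\,\limsup_{V\to\infty}\,
\Big|\frac{\E_0\,\#\{k:\lambda_k<\lambda\}}{V\lambda}-\frac{\kappa\Sigma}{\pi}\Big|=0\:.
\end{equation}
The Banks-Casher formula would require $\kappa=1$.

\begin{corollary}
\label{cor}
Let $M=\infty$.
(a) For every $\nu$, $\E_\nu[1/F(y)]\ge e^{-\kappa y-o(y)}$ as $y\to\infty$. Hence Eq.~\eqref{eq:superLS} is false.
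(b) The valence condensate $\Sigma\,\E_0[\partial_x\log F(x)]$ tends to $\kappa\Sigma$ as $x\to\infty$, whereas the sea condensate $\Sigma\,\partial_x\log\E_0F(x)$ tends to $\Sigma$.
(c) In no sector is the spectrum a Bessel process, even if its scale and its nonnegative integer index are allowed to be arbitrary and random.
\end{corollary}

\begin{theorem}
\label{th:fluct}
Let $M=\infty$.
(a) For every $\nu$, $\E_\nu[\zeta_1^{-4}]=\infty$.
(b) For $\nu=0$ there is $c>0$ with $\var\log F(x)\ge cx$ for large $x$. Moreover, $\limsup_{t\to\infty}\var\N(t)/t>0$.
\end{theorem}

In the chGUE, the moment in (a) is finite for all $\nu\ge1$, because the zero modes repel the other eigenvalues.

Below, $c$ and $C$ are positive constants that may depend on $\nu$ and change from line to line. We write $s_j(A)$ for the decreasingly ordered singular values of an operator, $\|A\|_4$ for its Schatten $4$-norm, and $n(s;A)=\#\{j:s_j(A)>s\}$. We often use
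\begin{equation}
\label{eq:kyfan}
n(s+s';A+B)\le n(s;A)+n(s';B)\:,\qquad n(s;A)\le s^{-2}\|A\|_\HS^2\:,
\end{equation}
and the fact that a perturbation of rank $p$ changes $n(s;A)$ by at most $p$.

\section{Chaos representation of the spectrum}
\label{sec:chaos}

\subsection{The inverse Dirac operator}

Since $\partial_{\bar z}(1/\pi z)$ is the delta function, $W_0$ has a right inverse whose kernel with respect to $\sigma$ is $R\,\K(z,w)$, where
\begin{equation}
\label{eq:kernel}
\K(z,w)=\alpha(z)\alpha(w)\frac{(1+z\bar w)^\nu}{z-w}\:,\qquad |\K(z,w)|\le\frac1{d(z,w)}\:.
\end{equation}
We define two measures,
\begin{equation}
\label{eq:mu}
\mu_\pm=\frac{R}{\Sigma V}\,e^{\pm X_M}\sigma=\frac{e^{\pm X_M}}{2e^\gamma M}\,\sigma\:,
\end{equation}
and regard $\K$ as the integral operator from $L^2(\mu_-)$ to $L^2(\mu_+)$ with the kernel~\eqref{eq:kernel}. Let $\Pi$ be the projection in $L^2(\mu_+)$ onto the orthogonal complement of the functions $z^j\alpha(z)$, $0\le j<\nu$. We normalize $\D$ to be the Gram determinant of these functions in $L^2(\mu_+)$, which does not affect $\PP_\nu$. Equation~\eqref{eq:W} gives
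\begin{equation}
\zeta_k^{-1}=s_k(\Pi\K)\:.
\end{equation}

For fixed $w$, the kernel differs from the weighted Cauchy kernel
\begin{equation}
\label{eq:K0}
\K_0(z,w)=\frac{\alpha(z)\alpha(w)(1+|w|^2)^\nu}{z-w}
\end{equation}
by a combination of the $z^j\alpha(z)$, which $\Pi$ annihilates. On the hemisphere $H=\{|w|<1\}$ we have $|\K_0|\le C/d$. The rotation $z\mapsto1/z$, $w\mapsto1/w$ preserves the whole construction up to unimodular factors in each variable.

\subsection{Multiplicative chaos}

The covariance $\Gamma_M$ is $4\pi$ times the difference of a massless and a massive Green function, with the constant mode removed. Its limit is
\begin{equation}
\label{eq:Ginf}
\Gamma(z,w)\equiv\Gamma_\infty(z,w)=-2\log d(z,w)-1\:.
\end{equation}
We need three standard properties,
\begin{gather}
\label{eq:G1}
\Gamma_M(z,z)=2\log M+2\gamma-1+o(1)\:,\qquad
\Gamma_M=-2\log\max(d,1/M)+O(1)\:,\\
\label{eq:G2}
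\Gamma-\Gamma_M+M^{-2}\ge0\:,\qquad
\int(\Gamma-\Gamma_M+M^{-2})(z,w)\,\sigma(dw)=M^{-2}\:.
\end{gather}
The first follows by summing Eq.~\eqref{eq:cov} at $d=0$, the second from Gaussian bounds on the heat kernel, and Eq.~\eqref{eq:G2} expresses the positivity and total mass of the massive Green function. Also, $\Gamma_M\to\Gamma$ off the diagonal. In terms of Wick exponentials,
\begin{equation}
\mu_\pm=\omega_M\wick{e^{\pm X_M}}\,\sigma\:,\qquad \omega_M\to\omega\equiv\frac1{2\sqrt e}\:.
\end{equation}

The coefficients in Eq.~\eqref{eq:cov} increase with $M$. We can therefore realize all $X_M$ on one probability space, with independent increments in $M$ and with limit $X=X_\infty$. Let $\G_M$ be the associated filtration. For $M=\infty$ we define $\mu_\pm=\omega\wick{e^{\pm X}}\,\sigma$, and then $\K$, $\Pi$, $\D$, and $\PP_\nu$ as above.

These measures are Gaussian multiplicative chaoses with parameter $\sqrt2$, which is below the critical value $2$. We use the following known facts~\cite{Kah,Sha,BP}. The chaos is the $L^1$ limit of the Wick exponentials of the mollified field, and it is a measurable function of the field. It has no atoms, and the mass of a nonempty open set has all negative moments. The Cameron-Martin formula holds in the form
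\begin{equation}
\label{eq:CM}
\E\int f(p;X)\prod_{i=1}^n\mu_{\epsilon_i}(dp_i)
=\omega^n\int e^{\sum_{i<j}\epsilon_i\epsilon_j\Gamma(p_i,p_j)}\,
\E f\Big(p;X+\sum_i\epsilon_i\Gamma(\cdot,p_i)\Big)\prod_{i=1}^n\sigma(dp_i)
\end{equation}
for $f\ge0$ and $\epsilon_i=\pm$. A shift of $X$ by $h$ multiplies $\mu_\pm$ by $e^{\pm h}$. Finally, the conditional expectation of $\wick{e^{\pm X}}\,\sigma$ given $\G_M$ is $\wick{e^{\pm X_M}}\,\sigma$. By martingale convergence,
\begin{equation}
\label{eq:mart}
\int f\,d\mu_\pm^M\to\int f\,d\mu_\pm^\infty\quad\text{in }L^1(\PP)
\end{equation}
for every bounded measurable $f$.

\subsection{Convergence of the spectrum}
\label{sec:conv}

We first work under $\PP$. By Theorem~\ref{th:moments}(b), the part of $\K$ with $d\le1/M$ tends to zero in norm, in probability.

Call a kernel \emph{simple} if it is a finite linear combination of functions $1_A(z)1_B(w)$ with $A$ and $B$ at positive distance. Such kernels are dense in $L^2(d^2\,\sigma\otimes\sigma)$. Given $\delta>0$, choose a simple kernel $b$ with $\iint|\K-b|^2d^2\,d\sigma\,d\sigma<\delta$. By Theorem~\ref{th:moments}(a),
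\begin{equation}
\E\|\K\,1_{d>1/M}-b\|_\HS^2\le C\delta
\end{equation}
for all large $M$, including $M=\infty$. In particular, $\K$ is Hilbert-Schmidt for $M=\infty$. The singular values of $\Pi b$ are continuous functions of finitely many integrals of the form~\eqref{eq:mart}, because the limiting Gram matrix of the zero modes is invertible. Letting $M\to\infty$ and then $\delta\to0$, we find that each $s_k(\Pi\K)$ converges in probability. The limit is positive by Eq.~\eqref{eq:ek} below.

The weight $\D$ converges in probability as well. Its mean is
\begin{equation}
\E\D=\frac{\omega_M^\nu}{\nu!}\int\prod_{i<j}d(z_i,z_j)^2e^{\Gamma_M(z_i,z_j)}\prod_{i=1}^\nu\sigma(dz_i)\:,
\end{equation}
which tends to its value at $M=\infty$ by dominated convergence. By Scheff\'e's lemma, $\D/\E\D$ converges in $L^1(\PP)$. This proves the convergence in Theorem~\ref{th:limit}. It also shows that convergence in $\PP$-probability along any sequence $M\to\infty$ implies convergence in $\PP_\nu$-probability.

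\subsection{Expansion in the mass}
\label{sec:sumrules}

Let $M=\infty$. The coefficient $e_k$ is $1/k!$ times the integral over $\mu_-^{\otimes k}$ of the Gram determinant of the functions $\Pi\K(\cdot,w_i)$. Multiplication by $\D$ turns this into the Gram determinant of the $k+\nu$ functions $\K(\cdot,w_i)$ and $z^j\alpha(z)$. We apply Andr\'eief's identity and replace $\K$ by $\K_0$ inside the determinant. The result is a Cauchy-Vandermonde determinant, the same function as the Berezinian of Ref.~\cite{LWGW}. The factors $1+|z|^2$ convert its differences into chordal distances, and we obtain
\begin{equation}
\label{eq:ek}
\D\,e_k=\frac1{k!\,(k+\nu)!}\int
\frac{\prod_{i<j}d(z_i,z_j)^2\prod_{i<j}d(w_i,w_j)^2}{\prod_{i,j}d(z_i,w_j)^2}
\prod_{i=1}^{k+\nu}\mu_+(dz_i)\prod_{j=1}^k\mu_-(dw_j)\:.
\end{equation}
Since $e^{\Gamma}=1/(e\,d^2)$, the exponential in Eq.~\eqref{eq:CM} cancels all distances. For $k=1$ this is the cancellation found in Refs.~\cite{Smi,ShV}. What remains is
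\begin{equation}
\E[\D\,e_k]=\frac{\omega^{2k+\nu}e^{k-\nu(\nu-1)/2}}{k!\,(k+\nu)!}\:,
\qquad\text{so that}\qquad
\label{eq:sumrule}
\E_\nu e_k=\frac{\nu!}{4^k\,k!\,(k+\nu)!}\:.
\end{equation}
Summing over $k$ gives Eq.~\eqref{eq:LS} and completes the proof of Theorem~\ref{th:limit}.

\section{Calculation of the spectral density}
\label{sec:density}

We prove the existence of $\kappa$ in Sec.~\ref{sec:exist}, and the two strict inequalities in Secs.~\ref{sec:upper} and~\ref{sec:lower}.

\subsection{Existence of the limit}
\label{sec:exist}

By Sec.~\ref{sec:conv}, it suffices to prove convergence in $L^1(\PP)$ for each $\nu$. All limits in this subsection are taken along a sequence with $t\to\infty$ and $t/M^2\to0$.

\emph{A first bound.}
Let $T$ have the kernel $\K_0(z,w)1_H(w)1_{d>1/M}$, and let $T'$ be the corresponding operator for the other hemisphere. Then $\Pi\K=\Pi(T+T'+U)$, where $U$ contains the part with $d\le1/M$. Dropping $\Pi$ changes counting functions by at most $\nu$. By Theorem~\ref{th:moments}(b), for fixed $\delta>0$,
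\begin{equation}
\label{eq:U}
\E\,n(\delta/t;U)\le C\delta^{-4}t\,(t/M^2)^3=o(t)\:.
\end{equation}
Suppose that $B\subset H$ meets $J$ squares of a grid of mesh $\sqrt s$, where $4/M\le\sqrt s\le1$. Apply Theorem~\ref{th:rank} with $p=2$ to each square. Squared Hilbert-Schmidt norms add over disjoint sets of columns. Hence $T1_B$ is an operator of rank at most $2J$ plus an operator whose squared Hilbert-Schmidt norm has mean at most $CJs^2$. By Eq.~\eqref{eq:kyfan},
\begin{equation}
\label{eq:apriori}
\E\,n(s;T1_B)\le CJ\:.
\end{equation}
Taking $B=H$ gives
\begin{equation}
\label{eq:linear}
\E\N(t)\le Ct\:.
\end{equation}
For $M=\infty$ this holds for all $t>0$, since $\E\N(t)\le t^2\E\|\K\|_\HS^2$.

\emph{Decoupling into cells.}
Fix a small $\delta$ with $1/\delta$ an integer, and put $\eta=\delta^2$. Choose finitely many disjoint closed squares $S_i\subset H$ such that $\sigma(H\setminus\bigcup S_i)\le\eta$ and the density of $\sigma$ varies by at most a factor $1+\delta$ on each $S_i$. For a large constant $L$, divide $S_i$ into $\lfloor\sqrt{t\sigma(S_i)}/L\rfloor^2$ equal squares, which we call cells. For large $t$, each cell $Q$ satisfies
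\begin{equation}
\label{eq:cellsize}
|t\sigma(Q)/L^2-1|\le2\delta\:.
\end{equation}
Its side $\varepsilon$ is comparable to $L/\sqrt t$, so that $\varepsilon\to0$ and $M\varepsilon\to\infty$. Let $Q^\circ$ be the concentric square of side $(1-2\eta)\varepsilon$, and let $B=H\setminus\bigcup Q^\circ$. Then
\begin{equation}
\label{eq:split}
T=\sum_Q1_QT1_{Q^\circ}+T1_B+\sum_Q1_{Q^c}T1_{Q^\circ}\:.
\end{equation}

The set $B$ has area at most $C\eta$. For large $L$, the frames $Q\setminus Q^\circ$ are wider than $\sqrt{\delta/t}$. Thus, for large $t$, the set $B$ meets at most $C\eta t/\delta$ squares of this mesh, and Eq.~\eqref{eq:apriori} gives $\E\,n(\delta/t;T1_B)\le C\delta t$.

For the last term in Eq.~\eqref{eq:split}, tile each $Q^\circ$ by squares $q$ of side $r=\eta\varepsilon$. There are at most $Ct/(\eta L)^2$ of them in total. The concentric square $3q$ of side $3r$ lies in $Q$, so the near part in Theorem~\ref{th:rank} does not contribute. Therefore
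\begin{equation}
\E\,n\Big(\frac\delta t;\sum_Q1_{Q^c}T1_{Q^\circ}\Big)
\le Ct\Big(\frac p{\eta^2L^2}+\frac{4^{-p}\eta^2L^2}{\delta^2}\Big)\:.
\end{equation}
We take $p=\lceil L\rceil$ and fix $L=L(\delta)$ so large that the right-hand side is at most $\delta t$.

We treat $T'$ in the same way, using the rotated cells. Up to rank $\nu$, the operator $\Pi\K$ is then the orthogonal sum of the cell blocks plus a remainder $E$ with $\E\,n(5\delta/t;E)\le C\delta t$.

\emph{Averaging over cells.}
Map a cell to the unit square and use Theorem~\ref{th:scaling}. The random factors $e^{\pm A}$ in that theorem cancel between $\mu_+$ and $\mu_-$. Uniformly in $j$ and $Q$,
\begin{equation}
\label{eq:block}
s_j(1_QT1_{Q^\circ})=(1+o(1))\,\sigma(Q)\,s_j(\hat T_Q^M)\:.
\end{equation}
Here $\hat T_Q^M$ is the rescaled Cauchy transform defined before Theorem~\ref{th:cell}. It does not depend on $\nu$. Put $t_\pm=(1\pm20\delta)t$. Equations~\eqref{eq:kyfan}, \eqref{eq:cellsize}, and~\eqref{eq:block} imply
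\begin{equation}
\N(t_-)\le\sum_Qn\Big(\frac{1+\delta}{L^2};\hat T_Q^M\Big)+Z\:,\qquad
\N(t_+)\ge\sum_Qn\Big(\frac{1-\delta}{L^2};\hat T_Q^M\Big)-Z\:,
\end{equation}
where $Z\ge0$ and $\E Z\le C\delta t$ for large $t$. By Theorem~\ref{th:cell}, both inequalities remain true with the summands $n(L^{-2};\hat T_Q^\infty)$, at the cost of adding $o(t)$ to $\E Z$.

These summands are integrable. By Theorem~\ref{th:scaling}(a), within each $S_i$ they are part of a stationary ergodic array whose law does not depend on $t$. The mean ergodic theorem shows that their sum, divided by $t$, converges in $L^1$ to a constant $a_\delta$. Hence
\begin{equation}
\limsup\E\big(\N(t_-)/t-a_\delta\big)_+\le C\delta\:,\qquad
\limsup\E\big(a_\delta-\N(t_+)/t\big)_+\le C\delta\:.
\end{equation}
The second inequality and Eq.~\eqref{eq:linear} show that $a_\delta\le C$. Every admissible sequence of values of $t$ can be written both as $t_-$ and as $t_+$. It follows that
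\begin{equation}
\limsup\E|\N(t)/t-a_\delta|\le C\delta\:.
\end{equation}
Thus $a_\delta$ has a limit as $\delta\to0$, which we call $\kappa/\pi$, and $\N(t)/t\to\kappa/\pi$ in $L^1(\PP)$. The constant is the same for any two values of $\nu$, since we may use the same $L(\delta)$ for both.

\emph{The determinant.}
From here on $M=\infty$. We write
\begin{equation}
\label{eq:F}
\F(x)\equiv\log F(x)=\int_0^\infty\N(xu)\,\frac{2\,du}{u(1+u^2)}\:.
\end{equation}
By Eq.~\eqref{eq:linear} and dominated convergence,
\begin{equation}
\label{eq:Flim}
\F(x)/x\to\kappa\quad\text{in }L^1(\PP)\:.
\end{equation}
To bound $\kappa$, we may therefore take $\nu=0$ and estimate $\E\F(x)$.

\subsection{Strict upper bound}
\label{sec:upper}

Jensen's inequality and Eq.~\eqref{eq:LS} give $\kappa\le1$. The inequality is strict for the following reason. Weighting the measure by $F(x)$ adds a gas of about $x$ point charges to the Gaussian field, and this gas can be detected locally.

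For large $x$, choose $J\ge cx$ disjoint closed discs of radius $r=x^{-1/2}$ with centers $|z_j|\le1/2$. Let $\xi_j$ be the average of $X$ over the circle $|z-z_j|=r/2$ minus its average over $|z-z_j|=r$, divided by $\sqrt{2\log2}$. By Eq.~\eqref{eq:Ginf} and the mean value property,
\begin{equation}
\label{eq:h}
\E[\xi_jX(z)]=h_j(z)+\text{const}\:,\qquad
h_j(z)=\sqrt{\frac2{\log2}}\,\log\frac{\max(r,|z-z_j|)}{\max(r/2,|z-z_j|)}\:.
\end{equation}
The function $h_j$ vanishes outside the $j$th disc. It follows that the $\xi_j$ are independent standard normal variables.

Let $\theta>0$. We repeat the calculation of Sec.~\ref{sec:sumrules} with an extra factor. The constants in Eq.~\eqref{eq:h} cancel by neutrality, and we find
\begin{equation}
\label{eq:tilt}
\E\Big[F(x)\,e^{-\theta\sum_j\xi_j^2}\Big]
=\sum_{k\ge0}\frac{(x/2)^{2k}}{(k!)^2}\int\prod_j\E\,e^{-\theta(\xi_j+H_j)^2}
\prod_{i=1}^k\sigma(dp_i)\,\sigma(dp_i')\:,
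\end{equation}
where $H_j=\sum_ih_j(p_i)-\sum_ih_j(p_i')$. The right-hand side increases if we allow different numbers of points $p_i$ and $p_i'$. It then becomes $e^x$ times an average over two independent Poisson processes of intensity $x\sigma/2$.

Under this average the $H_j$ are independent, because the discs are disjoint. They are centered, with $\langle H_j^2\rangle=x\int h_j^2\,d\sigma\ge c$ and $\langle H_j^4\rangle\le C$. Using $e^{-u}\le1-u+u^2/2$ for $u\ge0$, we obtain
\begin{equation}
\log\big\langle\E\,e^{-\theta(\xi_j+H_j)^2}\big\rangle\le-\theta(1+c)+C\theta^2\:.
\end{equation}
Jensen's inequality applied to the left-hand side of Eq.~\eqref{eq:tilt} now gives
\begin{equation}
\E\F(x)-\theta J\le x+J\big(-\theta(1+c)+C\theta^2\big)\:.
\end{equation}
For a small fixed $\theta$, this yields $\E\F(x)\le(1-c')x$ with $c'>0$. Hence $\kappa<1$.

\subsection{Lower bound}
\label{sec:lower}

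Divide $[0,1/2]^2$ into $k=(2r)^{-2}$ squares of side $r$. Subdivide each into a $5\times5$ array, and let $q_i$ and $q_i'$ be the second and fourth squares of the middle row. In Eq.~\eqref{eq:ek}, we keep only the configurations with one $z$ in each $q_i$ and one $w$ in each $q_i'$. For $\nu=0$ the integrand is at least $|\det[1/(z_i-w_j)]|^2$. By Theorem~\ref{th:cauchy},
\begin{equation}
F(x)\ge x^{2k}(c/r^2)^k\prod_{i=1}^k\mu_+(q_i)\,\mu_-(q_i')\:.
\end{equation}
Theorem~\ref{th:scaling} and the existence of negative moments give $\E\log\mu_\pm(q)\ge3\log r-C$ for each of the small squares. Therefore
\begin{equation}
\E\F(x)\ge k\,[2\log(xr^2)-C]\:.
\end{equation}
Choosing $r$ with $e^C\le xr^2\le4e^C$, we get $\E\F(x)\ge cx$. Hence $\kappa>0$, and Theorem~\ref{th:weyl} is proved.

\subsection{Partially quenched observables}

We now prove Corollary~\ref{cor}. By Eq.~\eqref{eq:Flim}, the event $\F(y)\le(\kappa+\delta)y$ has $\PP_\nu$-probability tending to one for every $\delta>0$. This gives (a).

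For (b), we apply dominated convergence to $\F'(x)=x^{-1}\int_0^\infty\N(xu)\,4u(1+u^2)^{-2}du$, and use $I_0'(x)/I_0(x)\to1$.

For (c), consider a Bessel process of index $a$, rescaled so that $\N(t)/t\to s/\pi$. Its mean of $e_1$ is infinite for $a=0$. For $a\ge1$, its mean of $e_k$ is
\begin{equation}
\frac{s^{2k}(a-1)!}{4^kk!\,(k+a-1)!}\le\frac{s^{2k}}{4^k(k!)^2}\:.
\end{equation}
If our spectrum were a mixture of such processes, Theorem~\ref{th:weyl} would force $s=\kappa$ almost surely, and $\E_\nu e_1<\infty$ would force $a\ge1$. Since $\kappa<1$, this contradicts Eq.~\eqref{eq:sumrule} for large $k$.

\section{Calculation of the fluctuations}
\label{sec:fluct}

This section proves Theorem~\ref{th:fluct}. Throughout, $M=\infty$.

\subsection{The smallest eigenvalue}

We have $e_1=\int\varphi(w)\,\mu_-(dw)$, where $\varphi(w)$ is the squared distance in $L^2(\mu_+)$ from $\K(\cdot,w)$ to the span of the $z^j\alpha(z)$. Both $\varphi$ and $\D$ depend only on $\mu_+$, and both increase with it. By Eq.~\eqref{eq:CM},
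\begin{equation}
\label{eq:e1sq}
\E[\D\,e_1^2]=\frac{\omega^2}e\iint\frac{\E[\tilde\D\,\tilde\varphi(w)\tilde\varphi(w')]}{d(w,w')^2}\,\sigma(dw)\,\sigma(dw')\:,
\end{equation}
where the tilde means that $\mu_+$ is replaced by $\tilde\mu_+=e^2d(\cdot,w)^2d(\cdot,w')^2\mu_+$.

Take two disjoint closed discs $B_0,B_1\subset H$. For $w,w'\in B_0$ we have $\tilde\mu_+\ge c1_{B_1}\mu_+$. For the latter measure, $\D$ is positive, and $\varphi$ is continuous and positive on $B_0$, since $\K(\cdot,w)$ does not agree on $B_1$ with any combination of the $z^j\alpha(z)$. The numerator in Eq.~\eqref{eq:e1sq} is thus bounded below on $B_0\times B_0$ by a positive constant. The integral diverges, so $\E_\nu e_1^2=\infty$.

Since $\zeta_1$ is the smallest eigenvalue, $(e_1-\zeta_1^{-2})^2\le2e_2$. The right-hand side has finite mean by Eq.~\eqref{eq:sumrule}. This proves (a).

\subsection{Absence of rigidity}

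Let $\nu=0$, and take the discs and the variables $\xi_j$ of Sec.~\ref{sec:upper}. Vary $\xi_j$ by $\tau$, keeping fixed the part of $X$ that is independent of it. This multiplies $\mu_\pm$ by $e^{\pm\tau h_j}$, up to reciprocal constants which do not affect the spectrum. By Theorem~\ref{th:second}, $\F=\F(x)$ is smooth and convex in $\xi_j$. It is square integrable because $F\ge1$ and $\E F<\infty$. The variables $(\xi_j^2-1)/\sqrt2$ are centered and orthonormal. Bessel's inequality and Gaussian integration by parts give
\begin{equation}
\label{eq:bessel}
\var\F\ge\frac12\sum_j\big(\E[\F\,(\xi_j^2-1)]\big)^2=\frac12\sum_j\big(\E\,\partial_{\xi_j}^2\F\big)^2\:.
\end{equation}

Let $q$ and $q'$ be the squares of side $r/4$ centered at $z_j$ and $z_j+2r$, where $r=x^{-1/2}$. Then $h_j=\sqrt{2\log2}$ on $q$ and $h_j=0$ on $q'$. Apply Theorem~\ref{th:scaling} to the square of side $5r$ centered at $z_j$. Up to bounded factors, the singular values of $x1_q\K1_{q'}$ are those of a random operator whose law does not depend on $x$ or $j$. This operator has infinite rank, since Cauchy determinants do not vanish. Hence $s_5(x1_q\K1_{q'})\ge c$ with probability at least $3/4$.

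Next we use Theorem~\ref{th:rank} with $p=2$ and Markov's inequality. With probability at least $7/8$, there is a subspace of codimension at most two in $L^2(q',\mu_-)$ on which $x\K$ has norm at most $C$. The same holds for $x\K^\dagger$ on $L^2(q,\mu_+)$, by the symmetry $X\mapsto-X$. Compressing $x1_q\K1_{q'}$ to these two subspaces is a perturbation of rank at most four.

With probability at least $1/2$, there are thus unit vectors $f$ and $g$, supported in $q'$ and $q$, such that
\begin{equation}
x|\langle g,\K f\rangle|\ge c\:,\qquad x\|\K f\|\le C\:,\qquad x\|\K^\dagger g\|\le C\:.
\end{equation}
Theorem~\ref{th:second}, applied to $x\K$, gives $\partial_{\xi_j}^2\F\ge c'$ on this event. By Eq.~\eqref{eq:bessel}, $\var\F(x)\ge c''x$.

Finally, suppose that $\var\N(t)=o(t)$. Since $\N(t)^2\le t^2e_1+2t^4e_2$, we then have $\var\N(t)\le Ct$ for all $t>0$. Minkowski's inequality and dominated convergence in Eq.~\eqref{eq:F} give $\var\F(x)=o(x)$, a contradiction. This proves (b).

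\section{Summary and outlook}
\label{sec:summary}

We have determined the microscopic Dirac spectrum of the massless Schwinger model on the sphere. The ordinary Leutwyler-Smilga integral describes the averaged determinant exactly. It does not describe the typical determinant, which grows like $e^{\kappa x}$ rather than $e^x$ for $M=\infty$. Valence quarks probe typical gauge fields, and this is why the supersymmetric formula and the Banks-Casher value of the density fail.

Our results concern a sea quark that is massless before the volume is sent to infinity. They do not contradict the exact expression for the condensate in terms of the spectral density at nonzero sea mass, since that density depends on the sea mass. Nor do they contradict the data of Ref.~\cite{DHNS}. The largest one-flavor lattice studied there has $m\sqrt V\approx9$, which corresponds to $M\approx2.5$. Theorem~\ref{th:weyl} suggests that deviations will appear in larger volumes. Our argument relies on the logarithmic covariance of $X$ and makes no claim about four dimensions.

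We do not know the value of $\kappa$. It would also be of interest to treat the torus, where the local argument of Sec.~\ref{sec:exist} should give the same constant, and to find the full number variance of the new limiting process.

\appendix

\section{Operator estimates}

Kernels are regarded as operators from $L^2(\mu_-)$ to $L^2(\mu_+)$. All constants are uniform in $1\le M\le\infty$.

\begin{theorem}
\label{th:moments}
Let $b$ be a deterministic kernel.
(a) If $b$ vanishes for $d\le1/M$, then $\E\|b\|_\HS^2\le C\iint|b|^2d^2\,d\sigma\,d\sigma$.
(b) If $b$ vanishes for $d>1/M$ and $|b|\le1/d$, then $\E\|b\|_4^4\le CM^{-6}$.
\end{theorem}
\begin{proof}
The mean of $\mu_+\otimes\mu_-$ has density $\omega_M^2e^{-\Gamma_M}\le Cd^2$ for $d>1/M$. This gives (a).

For (b), $\tr(b^\dagger b)^2$ is an integral over two points with measure $\mu_+$ and two with measure $\mu_-$, all within distance $2/M$ of each other. There are two pairs of like sign and four of unlike sign. By Eq.~\eqref{eq:G1}, the mean density is at most $CM^{2\cdot2-4\cdot2}=CM^{-4}$. The integral of the four kernels against $\sigma^{\otimes4}$ is at most $CM^{-2}$. This follows by scaling, because the convolution of $|z|^{-1}1_{|z|\le1}$ with itself is square integrable.
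\end{proof}

\begin{theorem}
\label{th:rank}
Let $T$ be as in Sec.~\ref{sec:exist}, and let $q$ be a square of side $r$ with $4/M\le r\le1$. Then $\E\|1_{3q}T1_q\|_\HS^2\le Cr^4$. For each integer $p\ge2$, the operator $1_{(3q)^c}T1_q$ is the sum of an operator of rank at most $p$ and an operator $E$ with $\E\|E\|_\HS^2\le C4^{-p}r^4$.
\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{th:moments}(a) and $|\K_0|\le C/d$. For $w\in q\cap H$ and $z\notin3q$ we have $d>r/4$, so the cutoff is inactive. With $z_0$ the center of $q$,
\begin{equation}
\frac1{z-w}=\sum_{j=0}^{p-1}\frac{(w-z_0)^j}{(z-z_0)^{j+1}}+\Big(\frac{w-z_0}{z-z_0}\Big)^p\frac1{z-w}\:.
\end{equation}
The sum gives the operator of rank at most $p$. For the remainder, Theorem~\ref{th:moments}(a) yields
\begin{equation}
\E\|E\|_\HS^2\le Cr^2\int_{|z-z_0|\ge3r/2}\Big(\frac r{\sqrt2\,|z-z_0|}\Big)^{2p}d^2z\le C\,(2/9)^p\,r^4\:.\qedhere
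\end{equation}
\end{proof}

\section{Scaling in a small square}

Let $Q_0=[0,1]^2$ and $Q=z_0+\varepsilon Q_0\subset H$. Denote by $A$ the Lebesgue average of $X_M$ over $Q$. For $u\in Q_0$ we define
\begin{equation}
Y_Q^M(u)=X_M(z_0+\varepsilon u)-A\:,\qquad
\hat\mu_\pm^M(du)=e^{2\Lambda(u)-\bar\Lambda}\wick{e^{\pm Y_Q^M(u)}}\,d^2u\:,
\end{equation}
where $\Lambda(u)=\int_{Q_0}\log|u-u'|\,d^2u'$ and $\bar\Lambda$ is the average of $\Lambda$.

\begin{theorem}
\label{th:scaling}
(a) The law of $Y_Q^\infty$ does not depend on $Q$. For the squares of a grid, these fields are part of a stationary ergodic family indexed by $\mathbb Z^2$, whose law does not depend on the mesh.
(b) For $M=\infty$ and $z=z_0+\varepsilon u$,
\begin{equation}
\label{eq:scal}
\mu_\pm(dz)=\frac{e^{\pm A}\,\varepsilon^3}{2\pi(1+|z|^2)^3}\,\hat\mu_\pm^M(du)\:.
\end{equation}
For finite $M$ this holds up to a deterministic factor $1+o(1)$, uniformly as $M\varepsilon\to\infty$.
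\end{theorem}
\begin{proof}
By Eq.~\eqref{eq:Ginf}, $\Gamma=-2\log|u-u'|+v(u)+v(u')$ with $v=\log[(1+|z|^2)/\varepsilon]-1/2$. The terms $v$ drop out when the field is tested against functions of mean zero in each square. The remaining covariance is translation invariant, independent of $\varepsilon$, and tends to zero between distant squares. A stationary Gaussian family with this property is mixing. This proves (a).

The Wick factors of $X$ and $Y_Q$ differ by the exponential of
\begin{equation}
-\E[X(z)A]+\tfrac12\E[A^2]=2\Lambda(u)-\bar\Lambda-v(u)\:.
\end{equation}
Inserting $\omega$ and the density of $\sigma$ gives Eq.~\eqref{eq:scal}. For finite $M$, the two covariances on the left change by $O((M\varepsilon)^{-2})$ by Eq.~\eqref{eq:G2}, and $\omega_M\to\omega$.
\end{proof}

For fixed $\eta$, let $\hat T_Q^M$ be the operator from $L^2([\eta,1-\eta]^2,\hat\mu_-^M)$ to $L^2(Q_0,\hat\mu_+^M)$ with kernel $1/[2(u-u')]$. As in $T$, the kernel is set to zero when the corresponding points of $Q$ have $d\le1/M$.

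\begin{theorem}
\label{th:cell}
Let $s>s'>0$. Uniformly in $Q$, as $M\varepsilon\to\infty$,
\begin{equation}
\E\big(n(s;\hat T_Q^M)-n(s';\hat T_Q^\infty)\big)_+\to0\:,\qquad
\E\big(n(s;\hat T_Q^\infty)-n(s';\hat T_Q^M)\big)_+\to0\:.
\end{equation}
\end{theorem}
\begin{proof}
Fix a Borel set $B\subset Q_0$. The mass $\hat\mu_\pm^\infty(B)$ is a fixed integrable functional of $Y_Q^\infty$, whose law is fixed. It can be approximated in $L^1$ by a bounded Lipschitz function of finitely many integrals of $Y_Q^\infty$ against bounded test functions. By Eq.~\eqref{eq:G2}, replacing $Y_Q^\infty$ by $Y_Q^M$ changes each such integral by a variable of variance $O((M\varepsilon)^{-2})$. The $L^1$ distance from $\hat\mu_\pm^\infty(B)$ to the $\G_M$-measurable variables therefore tends to zero. Since $\hat\mu_\pm^M(B)=\E[\hat\mu_\pm^\infty(B)|\G_M]$, we conclude that $\E|\hat\mu_\pm^M(B)-\hat\mu_\pm^\infty(B)|\to0$, uniformly in $Q$.

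By Theorems~\ref{th:moments}(a) and~\ref{th:scaling}(b), the mean density of $\hat\mu_+^M\otimes\hat\mu_-^M$ is at most $C|u-u'|^2$ outside the cutoff region. As in Sec.~\ref{sec:conv}, for every $\delta>0$ there is a simple kernel $b$ whose operators $b^M$ satisfy $\E\|\hat T_Q^M-b^M\|_\HS^2\le\delta$ for all large $M\varepsilon$ and for $M=\infty$. The operators $b^M$ have bounded rank, and their singular values are continuous functions of finitely many masses. Hence $s_j(b^M)-s_j(b^\infty)\to0$ in probability.

Put $\theta=(s-s')/3$. Applying Eq.~\eqref{eq:kyfan} twice, we find that each expectation in the theorem is at most $2\delta/\theta^2+o(1)$. Now let $\delta\to0$.
\end{proof}

\section{Two theorems on determinants}

\begin{theorem}
\label{th:cauchy}
Take $k$ squares of side $r$ with disjoint interiors. Suppose that the $i$th square contains points $z_i$ and $w_i$ at distance at least $r/5$ from each other and from its boundary. Then $|\det[1/(z_i-w_j)]|^2\ge(c/r^2)^k$ with an absolute constant $c>0$.
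\end{theorem}
\begin{proof}
Put a charge $+1$ uniformly on the circle of radius $r/10$ about each $z_i$, and a charge $-1$ on the circle of the same radius about each $w_i$. Call the resulting signed measure $\varrho$, and let $I=-\iint\log|p-p'|\,\varrho(dp)\varrho(dp')$. The discs do not overlap. By Cauchy's formula for the determinant and the mean value property,
\begin{equation}
\log|\det[1/(z_i-w_j)]|^2=-I-2k\log(r/10)\:.
\end{equation}
Each square $Q$ is neutral. The trace and Poincar\'e inequalities give $|\int_Qf\,d\varrho|\le C\|\nabla f\|_{L^2(Q)}$, where $C$ is independent of $r$ by scale invariance. Therefore
\begin{equation}
\frac I{2\pi}=\sup_{f\in C_c^\infty}\Big(2\int f\,d\varrho-\int|\nabla f|^2\Big)\le C^2k\:.\qedhere
\end{equation}
\end{proof}

\begin{theorem}
\label{th:second}
Let $A:L^2(\mu_-)\to L^2(\mu_+)$ be Hilbert-Schmidt, and let $h$ be a bounded real function. Put $A_\tau=e^{\tau h/2}Ae^{-\tau h/2}$ and $\phi(\tau)=\log\det(1+A_\tau^\dagger A_\tau)$. Then $\phi$ is smooth and convex, and for unit vectors $f$ and $g$,
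\begin{equation}
\phi''(0)\ge\frac{|\langle g,(hA-Ah)f\rangle|^2}{(1+\|Af\|^2)(1+\|A^\dagger g\|^2)}\:.
\end{equation}
\end{theorem}
\begin{proof}
The family $A_\tau$ is analytic in the Hilbert-Schmidt norm, so $\phi$ is smooth. Let $Sf=(Af,f)$, and let $P$ be the projection onto the range of $S$ in $L^2(\mu_+)\oplus L^2(\mu_-)$. In finite dimensions, $\phi(\tau)$ differs from $\log\det(S^\dagger e^{\tau h}S)$ by a linear function. Hence
\begin{equation}
\phi''(0)=\tr Ph^2-\tr PhPh=\|(1-P)hP\|_\HS^2\:.
\end{equation}
The first and last expressions are continuous in $A$ in the Hilbert-Schmidt norm and in $h$ in the supremum norm. Their equality extends to the general case on approximating $h$ by step functions and $A$ by operators of finite rank. The same formula at other values of $\tau$ proves convexity.

The vector $(g,-A^\dagger g)$ is orthogonal to the range of $P$, and its scalar product with $hSf$ is $\langle g,(hA-Ah)f\rangle$. Bounding the Hilbert-Schmidt norm below by this normalized matrix element gives the claim.
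\end{proof}

\end{document}
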